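\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{Optimal limits to dissipation-driven selection at any diffusion rate:\\
equilibrium ceilings without separation of time-scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecules shuttling between a warm and a cold region can accumulate in states that equilibrium does not favour. At finite diffusion, this selection has been traced back to equilibrium distributions only for nearly flat landscapes with separated time-scales, while the known general bounds diverge with the thermal force. Here, we show that equilibrium at the warm temperature controls the steady state without these restrictions. In any Arrhenius network of $n$ states exchanged between two boxes with cold-to-warm volume ratio $r$, every population ratio lies within a factor $(1+2r)(1+r)^{n-2}$ of its warm Boltzmann value. This holds for all energies, barriers, temperatures and diffusion rates, and the constant is optimal. We also find the optimal ceiling on the selection of a degenerate or higher-energy state: for equal boxes it is $2$ with three states, and $3\cdot2^{n-3}$ with $n\geq4$. The latter exceeds the infinite-diffusion ceiling by exactly one half, and fixes the largest energy gap across which populations can be inverted. The same estimates extend the description by fast-dissipation subnetworks to rough landscapes, with an explicit relative error. Finally, the general ceiling survives with many cold compartments around a single warm one, but can be broken without limit by adding a second, small warm compartment.
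\end{abstract}

\maketitle

\section{Introduction}

The steady populations of a driven chemical system depend on its kinetics, and not only on the energies of its states \cite{landauer,schn}. A temperature difference is among the simplest drivings with this effect. When molecules diffuse between a warm and a cold region, states of equal energy acquire different populations, and the unbalance can grow exponentially along a chain of reactions \cite{selection}. This dissipation-driven selection has been proposed as a route to unstable prebiotic compounds \cite{dass}. Its potential depends on how strong it can be.

Liang, Busiello and De Los Rios \cite{source} studied the problem at finite diffusion. They observed that selection may peak at an intermediate diffusion rate, and that the selected state may switch. Their main result is that the steady state can be assembled from the Boltzmann distributions of fast subnetworks. It is a leading-order statement, derived for a nearly flat landscape in which all warm reactions are fast and each cold reaction is either much faster or much slower than diffusion.

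Outside this regime, the general tools are thermodynamic bounds. They confine a population ratio between the extreme values that it would take along single reaction pathways \cite{maes,cetiner,bounds}, and have been extended to arbitrary stoichiometry \cite{space}. Being independent of the kinetics, they ignore that both regions share the same barriers, and they allow a selection exponentially large in the thermal force. Limits set by the size of a network are known for other quantities, such as sensitivity \cite{owen}, and for bounded relative changes of the rates \cite{ocinneide}. The latter do not apply at finite diffusion, since cooling can change a rate by an arbitrarily large factor.

Here, we determine exactly how far the two-box steady state can depart from equilibrium. The answer depends only on the number of states and on the volumes of the boxes. To our knowledge, no bound independent of the thermal force was available at finite diffusion. We start from two and three states, then prove the general ceilings and construct networks that approach them. We next return to the subnetworks of Ref.~\cite{source}, and conclude with geometries beyond two boxes.

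\section{Saturation of selection in two-state systems}
\label{sec:two}

Let us first set the model. A molecule has $n\geq2$ states with energies $E_x$. At temperature $T$ (with $k_B=1$), it reacts with the Arrhenius rates
\begin{equation}
k_{x\to y}=\nu_{xy}\,e^{-(V_{xy}-E_x)/T},\qquad \nu_{xy}=\nu_{yx}\geq0,\qquad V_{xy}=V_{yx}\geq\max(E_x,E_y).
\label{rates}
\end{equation}
The prefactors $\nu_{xy}$ and the barrier tops $V_{xy}$ do not depend on $T$, and the reactions with $\nu_{xy}>0$ form a connected graph. We write $k^w$ and $k^c$ for the rates in the warm and cold box, with $T_w\geq T_c>0$. The molecule moves from the cold to the warm box at rate $d$, and back at rate $rd$, so that $r$ is the ratio of the cold to the warm volume. The basic model of Refs.~\cite{selection,source} has $r=1$. The steady probabilities satisfy
\begin{equation}
\begin{aligned}
0&=\sum_y\left(P^w_yk^w_{y\to x}-P^w_xk^w_{x\to y}\right)+dP^c_x-rdP^w_x,\\
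0&=\sum_y\left(P^c_yk^c_{y\to x}-P^c_xk^c_{x\to y}\right)-dP^c_x+rdP^w_x .
\end{aligned}
\label{ME}
\end{equation}
We measure both against the warm Boltzmann distribution, $\pi_x\propto e^{-E_x/T_w}$:
\begin{equation}
P^w_x=\frac{\pi_xf_x}{1+r},\qquad P^c_x=\frac{r\,\pi_xg_x}{1+r},\qquad F_x=f_x+rg_x .
\end{equation}
The functions $f$ and $g$ are positive, and $\sum_x\pi_xf_x=\sum_x\pi_xg_x=1$. The selection parameter is $R_{xy}=\overline{P_x}/\overline{P_y}$, with $\overline{P_x}=P^w_x+P^c_x$. Its departure from warm equilibrium is
\begin{equation}
\Gamma_{xy}=R_{xy}\,e^{(E_x-E_y)/T_w}=\frac{F_x}{F_y}.
\end{equation}
For degenerate states, $\Gamma_{xy}$ and $R_{xy}$ coincide.

Consider now a state $A$ lying $\Delta E$ above a state $B$, to which it decays without barrier at rate $\nu$. Let $T_c\to0$ and then $\Delta E/T_w\to0$. In such limits the warm reactions and the diffusive links survive. The process therefore stays irreducible, and its steady state depends continuously on the rates. Equation~\eqref{ME} gives $f_B=f_A+rg_A$, $(d+\nu)g_A=df_A$ and $dg_B=df_B+\nu g_A$, whence
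\begin{equation}
\Gamma_{BA}=1+r+\frac{r\nu}{\nu+(1+r)d}.
\end{equation}
Although the thermal force is infinite, $\Gamma_{BA}$ only ranges from $1+r$, at fast diffusion, to $1+2r$, at slow diffusion. In the first case, the uphill reaction is switched off while the molecule is cold. In the second, the cold box also transfers to $B$ all that it receives in $A$. We will see that the best combination of these two mechanisms cannot be beaten by any network.

\section{Selection of degenerate states: three-state systems}

In the minimal model of selection, a state $A$ lies $\Delta E$ above two degenerate states $B$ and $C$, and is connected to both \cite{selection}. Since both boxes are available, a molecule can climb from $B$ to $A$ in the warm box and descend to $C$ in the cold one. The pathway bound of Ref.~\cite{bounds} on $R_{CB}$ is therefore no smaller than $e^{\Delta E(1/T_c-1/T_w)}$. For $\Delta E=1$, $T_c=0.1$ and $T_w=0.2$, this is about $148$.

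At infinite diffusion, the actual selection is much weaker. The rates reduce to $(k^w+rk^c)/(1+r)$, and
\begin{equation}
R_{CB}=\frac{1+r\theta_{BA}}{1+r\theta_{AB}}\;\frac{1+r\theta_{AC}}{1+r\theta_{CA}},\qquad
\theta_{xy}=\frac{k^c_{x\to y}}{k^w_{x\to y}}\leq1 .
\label{three}
\end{equation}
For $r=1$, this is the solution of Ref.~\cite{selection}. By Eq.~\eqref{rates}, $\theta_{xy}\leq\theta_{yx}$ whenever $E_y\geq E_x$. Hence the first factor is at most $1$, and the second at most $1+r$. The product tends to $1+r$ as $T_c\to0$, if only $A\to C$ is barrierless.

For given barriers, finite diffusion can improve on Eq.~\eqref{three} \cite{source}. It cannot, however, exceed its supremum. We prove in Appendix~\ref{app} that every three-state network obeys
\begin{equation}
\Gamma_{xy}\leq1+r\qquad\text{if } E_x\geq E_y,
\label{ceil3}
\end{equation}
at every $d$. With equal boxes, no choice of parameters makes $C$ more than twice as abundant as $B$.

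\section{Equilibrium ceilings for arbitrary networks}

\subsection{The ceilings}

Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every network of the form \eqref{rates}, all $T_w\geq T_c>0$, all $d,r>0$, and every pair of states,}
\begin{equation}
\Gamma_{xy}\leq(1+2r)(1+r)^{n-2}.
\label{main}
\end{equation}
\emph{If $E_x\geq E_y$ and $n\geq3$, then}
\begin{equation}
\Gamma_{xy}\leq C_n=\begin{cases}1+r,&n=3,\\(1+2r)(1+r)^{n-3},&n\geq4.\end{cases}
\label{main2}
\end{equation}
\emph{For any given $n$, $r$, $d$ and $T_w$, these constants are the suprema over networks and over $T_c$. In Eq.~\eqref{main2}, this remains true for any prescribed gap $E_x-E_y\geq0$.}
\medskip

Exchanging $x$ and $y$ in Eq.~\eqref{main} gives the matching lower bound.

The infinite-diffusion analogue follows from known results. For a single irreducible network with reversible links, a population ratio is at most the largest product of forward-to-backward rate ratios along a self-avoiding path \cite{maes,bounds}. With the averaged rates, each step $a\to b$ contributes to $\Gamma_{xy}$ a factor $(1+r\theta_{ab})/(1+r\theta_{ba})$. This is at most $1+r$, and at most $1$ unless the step is downhill. Thus,
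\begin{equation}
\Gamma_{xy}\leq(1+r)^{n-1},\qquad\text{and}\qquad\Gamma_{xy}\leq(1+r)^{n-2}\ \text{ if }E_x\geq E_y\qquad(d\to\infty).
\label{fast}
\end{equation}
At finite $d$, the state of a molecule is correlated with its position, and this argument is lost. Indeed, Eq.~\eqref{fast} can then be violated.

Our proof sorts the states by their warm occupation, and balances the fluxes across the resulting cuts, a device familiar from consensus dynamics \cite{hendrickx}. Each increase in $f$ has to be sustained by molecules reacting in the cold box. The central point is that the molecules supplied by one state cannot be counted in full at more than one step.

\subsection{Relaxation in the cold box}

Define
\begin{equation}
\omega_x=e^{-(1/T_c-1/T_w)E_x},\qquad u_x=\frac{g_x}{\omega_x},\qquad
\kappa_{xz}=\pi_xk^w_{x\to z},\qquad\gamma_{xz}=\pi_x\omega_xk^c_{x\to z}.
\end{equation}
The cold Boltzmann distribution is $\pi^c_x\propto\pi_x\omega_x$. By detailed balance in each box, $\kappa$ and $\gamma$ are symmetric. Since cooling never accelerates a reaction,
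\begin{equation}
\gamma_{xz}\leq\kappa_{xz}\min(\omega_x,\omega_z).
\label{slow}
\end{equation}
Let $(L^ch)_x=\sum_zk^c_{x\to z}(h_z-h_x)$, and similarly for $L^w$. Equation~\eqref{ME} becomes
\begin{equation}
(rd-L^w)f=rd\,g,\qquad(d-L^c)u=d\,f/\omega .
\label{red}
\end{equation}

The matrix $G=d(d-L^c)^{-1}$ is stochastic: $G(x,y)$ is the probability that a molecule entering the cold box in state $x$ leaves it in state $y$. Solving for $u$, and using $\pi^c_xG(x,y)=\pi^c_yG(y,x)$, we get
\begin{equation}
g_x=\sum_yK(x,y)f_y,\qquad K(x,y)=\frac{\omega_x}{\omega_y}\,G(x,y)=\frac{\pi_y}{\pi_x}\,G(y,x).
\label{K}
\end{equation}
Both $\pi$ and $\omega$ are non-increasing in the energy. Therefore
\begin{equation}
K(x,y)\leq G(y,x)\quad\text{if }E_y\geq E_x,\qquad\qquad K(x,y)\leq G(x,y)\leq G(y,y)\quad\text{if }E_y\leq E_x .
\label{KG}
\end{equation}
The last inequality holds because a molecule must reach $y$ before leaving from it, and the residence time is memoryless. In particular, $K(x,y)\leq1$ on any landscape.

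For a set $D$ of states, we put $K_D(x,y)=K(x,y)$ if both $x$ and $y$ belong to $D$, and $K_D(x,y)=0$ otherwise.

\subsection{Flux balance across a cut}

At stationarity, no net reactive flux leaves a set $S$ of states, once the two boxes are added:
\begin{equation}
\sum_{x\in S,\,z\notin S}\kappa_{xz}(f_z-f_x)=r\sum_{x\in S,\,z\notin S}\gamma_{xz}(u_x-u_z).
\label{balance}
\end{equation}
The next estimate bounds the right-hand side using only the molecules that entered the cold box inside $S$. It contains a threshold $u_*$, which is needed only for Eq.~\eqref{main2}. When $u_*=0$, the set $U$ below contains all states and $K_U=K$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $u_*\geq0$ and $U=\{x:u_x>u_*\}$. Every state satisfies}
\begin{equation}
g_x\leq\omega_xu_*+\sum_yK_U(x,y)f_y .
\label{L1a}
\end{equation}
\emph{If $S$ is a non-empty proper subset of the states whose complement lies in $U$, there are $x\in S$ and $z\notin S$ with}
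\begin{equation}
f_z\leq f_x+r\sum_{y\in S}K_U(x,y)f_y .
\label{L1b}
\end{equation}

\noindent\emph{Proof.} Let $v=\max(u-u_*,0)$ and $q=\mathbf 1_Uf/\omega$. We have $v\geq u-u_*$, with equality on $U$, and $v\geq0$, with equality outside $U$. Together with Eq.~\eqref{red}, these give $(d-L^c)v\leq dq$ at every state. Since $G$ has non-negative entries, $v\leq Gq$. As $u\leq u_*+v$ and $v$ vanishes outside $U$, Eq.~\eqref{L1a} follows.

Now let $h=G(\mathbf 1_Sq)\geq0$ and $e=v-h$, so that $(d-L^c)e\leq0$ on $S$. Multiply this inequality by $\pi_x\omega_x$, and sum over $Q=\{x\in S:e_x>0\}$, which is contained in $U$. The links inside $Q$ cancel, leaving
\begin{equation}
d\sum_{x\in Q}\pi_x\omega_xe_x+\sum_{x\in Q,\,z\notin Q}\gamma_{xz}(e_x-e_z)\leq0 .
\end{equation}
The first sum and the terms with $z\in S\setminus Q$ are non-negative. Dropping them,
\begin{equation}
\sum_{x\in Q,\,z\notin S}\gamma_{xz}(v_x-v_z)\leq\sum_{x\in Q,\,z\notin S}\gamma_{xz}(h_x-h_z)\leq\sum_{x\in Q,\,z\notin S}\gamma_{xz}h_x .
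\end{equation}
For $x\in S\setminus Q$, we have directly $v_x-v_z\leq v_x\leq\mathbf 1_U(x)h_x$. Moreover, $u_x-u_z\leq v_x-v_z$ for $z\notin S$, because then $z\in U$. Collecting these facts, and using Eqs.~\eqref{slow} and \eqref{K},
\begin{equation}
\sum_{x\in S,\,z\notin S}\gamma_{xz}(u_x-u_z)\leq\sum_{x\in S,\,z\notin S}\gamma_{xz}\mathbf 1_U(x)h_x\leq\sum_{x\in S,\,z\notin S}\kappa_{xz}\sum_{y\in S}K_U(x,y)f_y .
\label{coldflux}
\end{equation}
Insert this in Eq.~\eqref{balance}. At least one link with $\kappa_{xz}>0$ crosses the cut, and Eq.~\eqref{L1b} cannot fail on all such links. $\square$

\subsection{Adding up the cuts}

Let us label the states so that $f_1\leq f_2\leq\dots\leq f_n$. Comparisons such as $y<x$ refer to these labels. Lemma~1, with $u_*=0$ and $S=\{1,\dots,j\}$, shows that for every $j<n$ there is a state $x\leq j$ with
\begin{equation}
f_{j+1}\leq f_x+r\sum_{y\leq j}K(x,y)f_y .
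\label{step}
\end{equation}
Replacing $K$ by $1$ at this stage would give too fast a growth. We instead iterate Eq.~\eqref{step}, and bound all the resulting terms at once.

\medskip\noindent\textbf{Lemma 2.} \emph{For any integers $1\leq x_1<\dots<x_m<x_{m+1}\leq n+1$, and any set $D$ of states,}
\begin{equation}
\sum_{l=1}^m\ \sum_{y<x_{l+1}}K_D(x_l,y)f_y\ \leq\sum_{a\in D,\ a<x_{m+1}}f_a .
\label{L2}
\end{equation}

\noindent\emph{Proof.} To each non-zero term we assign an entry $(a,b)$ of $G$, in such a way that the term is at most $f_aG(a,b)$. By Eq.~\eqref{KG}, the following choices work:
\begin{enumerate}
\item[(i)] if $E_y\geq E_{x_l}$, the entry $(y,x_l)$;
\item[(ii)] if $E_y<E_{x_l}$ and $y<x_l$, the entry $(x_l,y)$, since then $f_y\leq f_{x_l}$;
\item[(iii)] if $E_y<E_{x_l}$ and $x_l<y<x_{l+1}$, the entry $(y,y)$.
\end{enumerate}
No entry is assigned twice. Within each class, the entry determines the term. A diagonal entry $(a,a)$ can come from (i) only if $a$ is one of the $x_l$, and from (iii) only if it is not. An entry $(x_l,y)$ of class (ii) could also come from (i) only through the term $K(y,x_l)f_{x_l}$, with $y=x_{l'}$ for some $l'<l$. That term is absent from Eq.~\eqref{L2}, since it would require $x_l<x_{l'+1}$.

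All the rows used have $a\in D$ and $a<x_{m+1}$, and each row of $G$ sums to one. $\square$
\medskip

Apply Eq.~\eqref{step} to the state $j+1$, then to the state $x$ that it produces, and so on. The labels decrease until they reach $1$, forming a sequence $1=x_1<\dots<x_{m+1}=j+1$. We add the inequalities and use Lemma~2 with $D$ equal to the set of all states. We can also start from $F_x=f_x+r\sum_yK(x,y)f_y$, which has the same form with $x_m=x$ and $x_{m+1}=n+1$. The two results are
\begin{equation}
f_{j+1}\leq f_1+r\sum_{a\leq j}f_a,\qquad\qquad F_x\leq f_1+r\sum_{a\leq n}f_a .
\label{rec}
\end{equation}
Moreover,
\begin{equation}
f_1\leq f_2\leq F_y\qquad\text{for every }y.
\label{base}
\end{equation}
This is evident for $y\geq2$. For $y=1$, Eq.~\eqref{step} gives $f_2\leq f_1+rK(1,1)f_1\leq F_1$.

Put $M_j=F_y+r\sum_{a\leq j}f_a$. Equation~\eqref{base} gives $M_2\leq(1+2r)F_y$. Equation~\eqref{rec} gives $M_{j+1}=M_j+rf_{j+1}\leq(1+r)M_j$, and $F_x\leq M_n$. This proves Eq.~\eqref{main}.

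\subsection{Degenerate and high-energy states}

Fix now two states with $E_x\geq E_y$, and $n\geq3$. We show that one state can be removed from the sums in Eq.~\eqref{rec}. Choose $u_*=u_y$, so that $y\notin U$. Let $s$ be the largest label outside $U$, and let $D$ contain all states except $s$.

Equation~\eqref{step} remains true with $K_D$ in place of $K$. For $j<s$, the state $s$ does not appear in it. For $j\geq s$, the complement of $\{1,\dots,j\}$ lies in $U$, so Lemma~1 applies with the new threshold, and $K_U\leq K_D$. Furthermore, $\omega_xu_*\leq\omega_yu_y=g_y$, and Eq.~\eqref{L1a} gives
\begin{equation}
F_x\leq rg_y+f_x+r\sum_aK_D(x,a)f_a .
\end{equation}
Let $f'_1\leq\dots\leq f'_{n-1}$ be the values of $f$ on $D$. We iterate as before, use Lemma~2, and note that $f_1+rg_y\leq F_y$. This yields
\begin{equation}
f'_{i+1}\leq f_1+r\sum_{a\leq i}f'_a\quad(0\leq i\leq n-2),\qquad\qquad F_x\leq F_y+r\sum_{a\leq n-1}f'_a .
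\label{rec2}
\end{equation}

It remains to check that $f'_2\leq F_y$. If $s\geq3$, this is Eq.~\eqref{base}. If $s\leq2$, then $f'_2=f_3$, and there are two cases.
\begin{itemize}
\item The state $y$ is the only one outside $U$. It then minimizes $u$, so $g_y\geq f_y$ by Eq.~\eqref{red}. Equation~\eqref{rec2} gives $f'_2\leq(1+r)f_1\leq F_y$.
\item Both $1$ and $2$ are outside $U$. The sum in Eq.~\eqref{L1b} then vanishes for $S=\{1,2\}$, and $f_3\leq f_2\leq F_y$.
\end{itemize}
The recursion of the previous subsection, with $n-1$ terms, now gives $\Gamma_{xy}\leq(1+2r)(1+r)^{n-3}$. This is Eq.~\eqref{main2} for $n\geq4$. For $n=3$, the stronger Eq.~\eqref{ceil3} holds.

\subsection{Optimal networks}

Consider a descending chain with $E_i=-i\sigma$ and $V_{i,i+1}=E_i$, whose $i$-th reaction has prefactor $\nu_i$. Let $T_c\to0$, and then $\sigma\to0$. The warm reactions become symmetric, and the cold ones purely downhill. Since no net flux crosses a link of a chain, Eq.~\eqref{ME} reduces to
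\begin{equation}
f_{i+1}=f_i+rg_i=F_i,\qquad(d+\nu_i)g_i=df_i+\nu_{i-1}g_{i-1},\qquad\nu_0=\nu_n=0 .
\label{chain}
\end{equation}
We make the first reaction fast, $\nu_1=d/\epsilon$, and all others slow, $\nu_i=\epsilon d$. In units where $f_1=1$, the limit $\epsilon\to0$ gives $g_1\to0$, $f_2\to1$, $g_2\to2$, and $g_i-f_i\to0$ for $i\geq3$. Hence
\begin{equation}
F_1\to1,\qquad F_i\to(1+2r)(1+r)^{i-2}\quad(i\geq2),
\end{equation}
and $\Gamma_{n1}$ approaches the bound \eqref{main}.

For Eq.~\eqref{main2}, give the last state the energy $E_n=E_1+\Delta$, with any $\Delta\geq0$, and take $V_{n-1,n}>E_n$. The last reaction freezes in both directions in the cold box. Thus $g_n=f_n=f_{n-1}$, while the first $n-1$ states obey Eq.~\eqref{chain} for a chain of that length. It follows that $F_n=(1+r)F_{n-2}$, and $\Gamma_{n1}\to C_n$ for every $n\geq3$. This completes the proof of the Theorem.

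At infinite diffusion, the same two chains approach the bounds \eqref{fast}, whatever the prefactors. Finite diffusion therefore raises the ceiling by exactly $(1+2r)/(1+r)$, that is, by $3/2$ for equal boxes. For degenerate states, this gain first appears at $n=4$.

\section{Fast-dissipation subnetworks on rough landscapes}

The ceilings hold in every regime. When the warm box relaxes quickly, the estimate $K\leq1$ also determines the steady state itself. In our notation, the formula of Ref.~\cite{source} is
\begin{equation}
P^c_x\simeq\frac{r}{1+r}\,\pi(\mathcal S_x)\,\pi^c(x|\mathcal S_x),
\label{old}
\end{equation}
where $\mathcal S_x$ is the fast cold subnetwork containing $x$, and $\pi^c(x|\mathcal S)=\pi^c_x/\pi^c(\mathcal S)$. On a rough landscape, a reaction can be fast in one direction and slow in the other, and $\mathcal S_x$ is no longer defined.

Random forests provide the right replacement. Draw a rooted spanning forest of the network, with probability proportional to $d^{\,N}\prod k^c$. Here $N$ is the number of trees, and the product runs over the links, oriented towards the roots. By the matrix-forest theorem, $G(y,x)$ is the probability that $y$ lies in a tree rooted at $x$ \cite{chebotarev,avena}. Moving a root from $x$ to $x'$ multiplies the weight by $\pi^c_{x'}/\pi^c_x$. Given the trees, each root is therefore at equilibrium within its own tree, as found by Avena and Gaudilli\`ere \cite{avena}. Let now $\mathcal S_x$ be the set of states in the tree containing $x$, and $\langle\cdot\rangle$ the average over forests. Since $P^c_x=r\sum_yP^w_yG(y,x)$, we have exactly
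\begin{equation}
P^c_x=r\,\big\langle P^w(\mathcal S_x)\,\pi^c(x|\mathcal S_x)\big\rangle .
\label{forest}
\end{equation}

To control $P^w$, define the warm relaxation time $\tau_w=\max_x\int_0^\infty\|e^{tL^w}(x,\cdot)-\pi\|_{\rm TV}\,dt$. Each row of $G^w=rd(rd-L^w)^{-1}$ is within $rd\tau_w$ of $\pi$ in total variation. Now $f=G^wg$ and $\sum_x\pi_xg_x=1$, while $K\leq1$ gives $0\leq g_x\leq n\max f$. Hence $|f_x-1|\leq\delta\max f$, where $\delta=nrd\tau_w$. For $\delta<1$, this implies $|f_x-1|\leq\delta/(1-\delta)$, and Eq.~\eqref{forest} becomes
\begin{equation}
P^c_x=(1+\eta_x)\,\frac{r}{1+r}\,\big\langle\pi(\mathcal S_x)\,\pi^c(x|\mathcal S_x)\big\rangle,\qquad|\eta_x|\leq\frac{\delta}{1-\delta}.
\label{new}
\end{equation}
Averaged over forests, Eq.~\eqref{old} is thus valid on any landscape, with no separation of time-scales in the cold box. The error is relative, and the same bound covers exponentially rare states.

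For a fixed partition into connected subnetworks, one can also quantify Eq.~\eqref{old} as it stands. Let $\lambda$ be the largest total cold rate from a state to other subnetworks. Let $\tau_c$ be the largest relaxation time of an isolated cold subnetwork, defined as above. The incoming distribution is within $rd\tau_w$ of $\pi$. A molecule changes subnetwork during its stay with probability at most $\lambda/d$. If such changes are suppressed, its final state is within $d\tau_c$ of equilibrium in the subnetwork. The two sides of Eq.~\eqref{old}, once normalized, therefore differ in total variation by at most $rd\tau_w+\lambda/d+d\tau_c$.

Finally, $\min f\leq F_x\leq(1+rn)\max f$. For $\delta<1/2$, this gives $\Gamma_{xy}\leq(1+rn)/(1-2\delta)$. In the regime of Ref.~\cite{source}, selection is at most linear in the number of states. Exponential selection requires a warm box that does not relax between two visits to the cold one.

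\section{Diffusion-controlled inversion of populations}

A switch of the selected state, of the kind reported in Ref.~\cite{source}, requires that a state $x$ outnumber a state $y$ lying $\Delta>0$ below it. By the Theorem, the supremum of $R_{xy}$ at fixed $\Delta$ is $C_ne^{-\Delta/T_w}$. Consequently, an inversion is possible in some network of $n\geq3$ states if and only if
\begin{equation}
\Delta<T_w\ln C_n .
\label{inv}
\end{equation}
With equal boxes, a three-state system cannot be inverted across a gap of $T_w\ln2$ or more, however cold the second box is. A fourth state raises the threshold to $T_w\ln6$, compared with $T_w\ln4$ at infinite diffusion. Each further state adds $T_w\ln2$. Similarly, a thousandfold selection between degenerate states requires at least twelve states.

\section{Beyond two boxes}

Equation~\eqref{main} holds unchanged when the warm box is surrounded by any number of colder boxes, each connected only to it. Let box $i$ have temperature $T_i\leq T_w$, relative volume $r_i$, and exchange rates $d_i$ and $r_id_i$. Set $r=\sum_ir_i$. The right-hand side of Eq.~\eqref{balance} becomes a sum over boxes, each obeying Eq.~\eqref{coldflux} with $u_*=0$ and its own kernel $K^{(i)}$. Thus Eq.~\eqref{step} holds with $rK$ replaced by $\sum_ir_iK^{(i)}$. Lemma~2 applies to each kernel separately, and Eqs.~\eqref{rec} and \eqref{base} follow as before.

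This case includes a spatially extended cold region at uniform temperature, made of any number of cells with symmetric diffusive links. Let $\psi_i$ and $d_i>0$ be the modes and eigenvalues of its diffusion operator, with absorption at the contact with the warm box. Take the modes orthonormal with respect to the cell volumes, measured in units of the warm volume, and expand the constant function as $1=\sum_ia_i\psi_i$. The local value of $g$ is then $\sum_ia_i\psi_iK^{(i)}f$, and its volume integral is $\sum_ia_i^2K^{(i)}f$. The region acts as a set of boxes with $r_i=a_i^2$, and $\sum_ia_i^2$ is its total volume.

On the contrary, the assumption of a single well-mixed warm box cannot be dropped. Let a warm box occupy half of the volume. Split the other half into a second warm box and a cold box, in the proportion $\epsilon:(1-\epsilon)$. These two exchange molecules very fast with each other, and very slowly with the first. Take four states, with $E_A>E_B=E_C>E_O$, and with $A$ linked to the other three. Let only $A\to C$ be barrierless, and let $T_c\to0$.

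In the second half of the volume, all warm rates are multiplied by $\epsilon$, except that of $A\to C$. The steady state there is $\pi$, with $\pi_C$ replaced by $\pi_C/\epsilon$, divided by $Z=1-\pi_C+\pi_C/\epsilon$. Choosing $E_O$ so low that $\pi_C\leq\epsilon$, we have $Z\leq2$. Averaging over the two halves,
\begin{equation}
R_{CB}=\frac{Z+1/\epsilon}{Z+1}\geq\frac{1}{3\epsilon}.
\end{equation}
The selection is unbounded, although more than half of the volume is warm.

\section{Discussion and Conclusion}

We have shown that the steady state of a two-box Arrhenius network is tied to warm equilibrium at every diffusion rate and on every landscape, and we have found the optimal constants. The thermal force is needed to produce selection, but increasing it cannot push the selection past these ceilings. Strong selection requires many states, a small warm volume, or a hierarchy of transport rates. Close to equilibrium, the thermodynamic bounds \cite{bounds} tend to the Boltzmann ratio and remain the more informative ones. The two sets of bounds can always be used together.

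Some limits of the analysis should be stated. As in Ref.~\cite{source}, reactions are unimolecular, all states diffuse at the same rate, and states carry no internal entropy. The optimal networks need $T_c\ll T_w$, and use reaction-dependent prefactors. If a common prefactor is imposed, the ceilings still hold, and the fast-diffusion chains come within a factor $(1+2r)/(1+r)<2$ of them. We have not determined the exact optimum under that constraint for general $n$. Continuous temperature profiles and strictly periodic protocols also remain open. The three-box example shows that a ceiling valid for arbitrary geometries must depend on the transport, and not only on the warm fraction of the volume.

\appendix

\section{The maximum selection of three-state systems}
\label{app}

We prove Eq.~\eqref{ceil3}. Let the states be $x$, $y$ and $a$, with $E_x\geq E_y$. Call $z$ a \emph{sink} if $g_z>f_z$, and a \emph{source} if $g_z<f_z$. By Eq.~\eqref{red},
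\begin{equation}
(L^wf)_z=rd\,(f_z-g_z),\qquad\omega_z(L^cu)_z=d\,(g_z-f_z).
\end{equation}
Since the network is connected, three facts follow.
\begin{enumerate}
\item[(a)] A strict maximum of $f$ is a sink. Hence any state $z$ that is not a sink has $f_z\leq f_2\leq F_y$, by Eq.~\eqref{base}.
\item[(b)] A maximizer of $u$ is not a sink.
\item[(c)] If there is a sink, neither $f$ nor $u$ is constant. Then some minimizer of $f$ is a source, some maximizer of $f$ is a sink, and some minimizer of $u$ is a sink.
\end{enumerate}

If $x$ is not a sink, (a) gives $F_x\leq(1+r)f_x\leq(1+r)F_y$. Suppose then that $x$ is a sink, and let $b$ maximize $u$. If $E_b\leq E_x$, facts (a) and (b) give $f_x<g_x\leq g_b\leq f_b\leq F_y$, and the claim follows again. We are left with $b=a$ and $E_a>E_x$.

In this case $y$ is not a source. Otherwise $x$ would be the only sink, and by (c) it would maximize $f$ and minimize $u$. This would give $g_x\leq g_y<f_y\leq f_x$, a contradiction. Thus $a$ is the only source and minimizes $f$, so that
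\begin{equation}
F_y\geq(1+r)f_y\geq(1+r)f_a .
\label{A1}
\end{equation}
Since $\sum_z\pi_z(g_z-f_z)=0$ and $\pi_a\leq\pi_x$, we also have $g_x-f_x\leq f_a-g_a$, that is,
\begin{equation}
F_x\leq(1+r)f_x+r(f_a-g_a).
\label{A2}
\end{equation}
By Eq.~\eqref{balance} with $S=\{x\}$, some neighbour $z$ of $x$ satisfies $\kappa_{xz}(f_x-f_z)\leq r\gamma_{xz}(u_z-u_x)$. There are three possibilities.
\begin{itemize}
\item If $z=a$, Eq.~\eqref{slow} gives $f_x\leq f_a+rg_a$. By Eq.~\eqref{A2}, $F_x\leq(1+2r)f_a+r^2g_a\leq(1+r)^2f_a$.
\item If $z=y$ and $u_y\leq u_x$, then $f_x\leq f_y$. By Eq.~\eqref{A2}, $F_x\leq(1+2r)f_y\leq(1+r)^2f_y$.
\item If $z=y$ and $u_y>u_x$, Eq.~\eqref{slow} gives $f_x-f_y\leq r\omega_x(u_y-u_x)\leq r(g_y-g_x)$. Hence $F_x\leq F_y$.
\end{itemize}
With Eq.~\eqref{A1}, each case gives $F_x\leq(1+r)F_y$. $\square$

\end{document}
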